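\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\mathrm{w}}

\title{The Wiegold problem for Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A perfect Lie algebra with $d$ generators is generated as an ideal by $d-1$ elements.
We prove that over $\Z$, $\mathbb{Q}$ or $\R$ this bound is attained for every $d\geq 2$, by an explicit Lie algebra with $d$ generators and $d$ relations.
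We also prove that, over any field, every positive integer is the minimal number of ideal generators of a finitely presented perfect Lie algebra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{weight} $\wt(L)$ of a Lie algebra $L$ is the least number of elements which generate $L$ as an ideal.
If $L$ is perfect, that is $L=[L,L]$, and has $d\geq 1$ generators, then $\wt(L)\leq d-1$.
Consider the Lie polynomial
\[P(x,y,z)=[[[x,y],[x,z]],y]-[[x,y],[[x,y],z]].\]
Our first result says that no better bound exists.

\begin{maintheorem}\label{thmA}
Let $R$ be a subring of $\R$ and let $d\geq 2$. The Lie $R$-algebra
\[L_d=\Big\langle x_1,\ldots,x_d \ \Big|\ x_m=\sum_{i<j}P(x_i,x_j,x_m)\ \text{ for } m=1,\ldots,d\Big\rangle\]
is perfect and has weight $d-1$.
\end{maintheorem}

With more generators, we can remove the restriction on the coefficients.

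\begin{maintheorem}\label{thmB}
For every field $k$ and every $n\geq 1$ there is a finitely presented perfect Lie $k$-algebra of weight $n$. It can be chosen to have at most $32n$ generators.
\end{maintheorem}

Wiegold asked whether every finitely generated perfect group is the normal closure of one element \cite[Problem 5.52]{Kourovka}.
Chen and Lodha \cite{CL} answered this by proving that a free product of two nontrivial left-orderable groups has weight at least $2$.
The version of the question for associative rings was raised by Monod, Ozawa and Thom \cite{MOT}.
For Lie algebras the answer is affirmative in finite dimension and characteristic $0$, since any element with a nonzero component in each simple quotient is an ideal generator.
Theorems \ref{thmA} and \ref{thmB} give a negative answer in general, and go beyond the analogue of \cite{CL} by excluding any prescribed number of ideal generators.
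We know of no earlier examples of finitely generated perfect Lie algebras of unbounded weight.
We do not determine whether the extremal value $d-1$ is attained over every field.

In both proofs we construct a family of nonzero representations, and show that any sufficiently short list of elements is killed by some member of the family.
Howie used this strategy, with one element and an equivariant degree argument, to prove the Scott--Wiegold conjecture \cite{Howie}.
The use of characteristic classes to bound numbers of generators goes back to Swan \cite{Swan} for modules, and was applied to algebras over commutative rings by First, Reichstein and Williams \cite{FRW}.
What is needed here is a family large enough to carry such an obstruction, but on which each generator agrees with a fixed sum of brackets.
For $L_d$ this family is a hypersurface in $(\R^3)^d$, and the obstruction is a Borsuk--Ulam theorem for $\SO(3)$ (Proposition \ref{borsukUlam}).

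\section{Weight and the cross product}

In the next lemma the coefficients lie in any commutative ring.

\begin{lemma}\label{weight}
Let $L$ be a Lie algebra.
\begin{enumerate}
\item[(i)] If $L$ is perfect and is generated by $d\geq 1$ elements, then $\wt(L)\leq d-1$.
\item[(ii)] If any $n$ elements of $L$ lie in the kernel of some nonzero homomorphism, then $\wt(L)>n$.
\item[(iii)] If $L$ is finitely presented and perfect and $0\leq n\leq \wt(L)$, then $L$ has a finitely presented perfect quotient of weight $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient of $L$ by the ideal generated by $d-1$ of the $d$ generators is generated by one element, so it is abelian. It is also perfect, so it is zero. This gives (i).
Part (ii) holds because the kernel of a nonzero homomorphism is a proper ideal.
For (iii), let $w=\wt(L)$, take ideal generators $z_1,\ldots,z_w$, and let $L'$ be the quotient by the ideal generated by $z_{n+1},\ldots,z_w$.
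The images of $z_1,\ldots,z_n$ generate $L'$ as an ideal.
If fewer elements did so, their lifts together with $z_{n+1},\ldots,z_w$ would contradict the minimality of $w$.
\end{proof}

We regard $\R^3$ as a Lie algebra under the cross product. The group $\SO(3)$ acts on it by automorphisms.

\begin{lemma}\label{identity}
For $x,y,z\in\R^3$ we have $P(x,y,z)=|x\times y|^2\,z$.
\end{lemma}

\begin{proof}
Let $u=x\times y$. From $(a\times b)\times c=(a\cdot c)\,b-(b\cdot c)\,a$ we obtain
\[(x\times y)\times(x\times z)=\det(x,y,z)\,x=(u\cdot z)\,x.\]
Hence the first term of $P(x,y,z)$ equals $(u\cdot z)\,u$.
The bracket in the second term is $u\times(u\times z)=(u\cdot z)\,u-|u|^2z$. Subtracting gives the result.
\end{proof}

We identify a tuple $X=(X_1,\ldots,X_d)\in(\R^3)^d$ with the $3\times d$ matrix whose columns are the $X_i$. Let
\[e(X)=\sum_{i<j}|X_i\times X_j|^2,\qquad \Omega=\{X : e(X)>0\}.\]
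Thus $\Omega$ is the open set of matrices of rank at least $2$.
A rotation which fixes two independent vectors is the identity, so $\SO(3)$ acts freely on $\Omega$.

\section{The proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
The relations express each generator as a sum of brackets. Hence $L_d$ is perfect, and $\wt(L_d)\leq d-1$ by Lemma \ref{weight}(i).

For $X\in\Omega$ put $\widehat X=e(X)^{-1/4}X$.
Since $e$ is homogeneous of degree $4$, we have $e(\widehat X)=1$.
By Lemma \ref{identity},
\[\sum_{i<j}P(\widehat X_i,\widehat X_j,\widehat X_m)=e(\widehat X)\,\widehat X_m=\widehat X_m\]
for every $m$.
So $x_i\mapsto \widehat X_i$ defines a nonzero homomorphism of Lie $R$-algebras $\rho_X\colon L_d\to\R^3$.

Let $z_1,\ldots,z_{d-2}\in L_d$.
Each $z_i$ is a Lie polynomial in the generators, and therefore the map
\[F\colon\Omega\to(\R^3)^{d-2},\qquad F(X)=(\rho_X(z_1),\ldots,\rho_X(z_{d-2})),\]
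is smooth and $\SO(3)$-equivariant.
By Proposition \ref{borsukUlam} below, $F(X)=0$ for some $X\in\Omega$.
Now Lemma \ref{weight}(ii) gives $\wt(L_d)>d-2$.
\end{proof}

\section{A Borsuk--Ulam theorem for $\SO(3)$}

The following statement is sharp, because $(X_1,\ldots,X_{d-1})$ does not vanish on $\Omega$.

\begin{proposition}\label{borsukUlam}
Let $d\geq 2$. Every smooth $\SO(3)$-equivariant map $F\colon\Omega\to(\R^3)^{d-2}$ has a zero.
\end{proposition}

For $d=2$ this only says that $\Omega$ is nonempty, so in this section we assume $d\geq 3$.
We will count zeros modulo $2$ on the set
\[\Sigma=\{X : \text{the two largest eigenvalues of } XX^T \text{ are equal to } 1\},\]
where eigenvalues are counted with multiplicity.
This set is compact, invariant and contained in $\Omega$.
We split it into two invariant parts,
\[\Sigma_0=\{X : XX^T=I\},\qquad \Sigma_1=\Sigma\setminus\Sigma_0.\]
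The set $\Sigma_0$ is the Stiefel manifold of orthonormal $3$-frames in $\R^d$, of dimension $3d-6$.

\begin{lemma}\label{stratum}
The set $\Sigma_1$ is a smooth submanifold of $(\R^3)^d$ of dimension $3d-3$.
If $X\in\Sigma_1$ and $YX^T=0$, then $Y$ is tangent to $\Sigma_1$ at $X$.
\end{lemma}

\begin{proof}
Let $\mathrm{Sym}_3$ be the $6$-dimensional space of real symmetric $3\times3$ matrices, and define $g\colon(\R^3)^d\to\mathrm{Sym}_3$ by $g(X)=XX^T$.
The set
\[S=\{I-vv^T : v\in\R^3,\ v\neq0\}\]
is a $3$-dimensional submanifold of $\mathrm{Sym}_3$.
It consists of the matrices with eigenvalues $1,1,\lambda$ for some $\lambda<1$, so $\Sigma_1=g^{-1}(S)$.

Suppose that $g(X)=I-vv^T$ with $v\neq 0$.
The tangent space of $S$ at this point is $\{vw^T+wv^T : w\in\R^3\}$.
A complement to it is the space of symmetric matrices $A$ with $Av=0$.
We have $dg_X(Y)=YX^T+XY^T$, and so for any such $A$,
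\[dg_X(AX)=A(I-vv^T)+(I-vv^T)A=2A.\]
Therefore $g$ is transverse to $S$, and $\Sigma_1$ is a submanifold of codimension $3$.
Its tangent space at $X$ contains $\ker dg_X$, which gives the last assertion.
\end{proof}

Let $\pi\colon\Sigma\to(\R^3)^{d-2}$ be the equivariant map $\pi(X)=(X_3,\ldots,X_d)$.

\begin{lemma}\label{regularPoint}
The zeros of $\pi$ form a single $\SO(3)$-orbit. This orbit is contained in $\Sigma_1$ and consists of regular points of $\pi|_{\Sigma_1}$.
\end{lemma}

\begin{proof}
Let $X=(X_1,X_2,0,\ldots,0)$.
The eigenvalues of $XX^T$ are $0$ and the two eigenvalues of the Gram matrix of $X_1,X_2$.
Hence $X\in\Sigma$ if and only if $X_1,X_2$ are orthonormal, and in that case $X\in\Sigma_1$.
The orthonormal pairs form one orbit.
For such an $X$, every $Y$ with $Y_1=Y_2=0$ satisfies $YX^T=\sum_i Y_iX_i^T=0$, so it is tangent to $\Sigma_1$ by Lemma \ref{stratum}.
The differential of $\pi$ maps these vectors onto $(\R^3)^{d-2}$.
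\end{proof}

\begin{proof}[Proof of Proposition \ref{borsukUlam}]
Suppose that $F$ has no zeros.
Let $C$ be the vector space of arrays of real numbers $c=(c_{m,i},\,c_{m,ij})$, where $1\leq m\leq d-2$, $1\le i\le d$ in the first family, and $1\leq i<j\leq d$ in the second.
For $c\in C$ let $E_c\colon\Omega\to(\R^3)^{d-2}$ be the equivariant map whose $m$-th component is
\[\sum_i c_{m,i}\,X_i+\sum_{i<j}c_{m,ij}\,X_i\times X_j.\]
If $X\in\Omega$, the vectors $X_i$ and $X_i\times X_j$ span $\R^3$. So the linear map $c\mapsto E_c(X)$ is surjective.
Consider the equivariant homotopies
\[H_c\colon\Sigma\times[0,1]\to(\R^3)^{d-2},\qquad H_c(X,t)=(1-t)\,\pi(X)+t\,\big(F(X)+E_c(X)\big).\]

For $i=0,1$, the origin is a regular value of $(X,t,c)\mapsto H_c(X,t)$ on $\Sigma_i\times[0,1]\times C$ and on its boundary.
Indeed, for $t>0$ the derivative with respect to $c$ is surjective, and for $t=0$ we use Lemma \ref{regularPoint}.
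By the transversality theorem \cite[Chapter 2, \S3]{GP}, for almost every $c$ the origin is a regular value of $H_c$ on both manifolds $\Sigma_i\times[0,1]$ and on their boundaries.
Since $\Sigma$ is compact, we can choose such a $c$ so small that $F+E_c$ has no zeros on $\Sigma$.

Let $Z_i$ be the zero set of $H_c$ in $\Sigma_i\times[0,1]$.
Then $Z_0$ is a manifold of dimension
\[(3d-6)+1-3(d-2)=1\]
on which the $3$-dimensional group $\SO(3)$ acts freely. Hence $Z_0$ is empty.
Consequently $Z_1$ is the whole zero set of $H_c$ in $\Sigma\times[0,1]$, and so it is compact.
It is a manifold of dimension $(3d-3)+1-3(d-2)=4$.
It has no points with $t=1$, so by Lemma \ref{regularPoint} its boundary is one orbit.
The action is free, and we conclude that $Z_1/\SO(3)$ is a compact $1$-manifold with exactly one boundary point. This is impossible.
\end{proof}

\section{The proof of Theorem \ref{thmB}}

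Fix $N\geq1$.
Let $\Lambda_N$ be the Lie $k$-algebra with the $4N$ generators $x_i,x_i',y_i,y_i'$, for $1\leq i\leq N$, and the relations
\begin{align*}
z&=\sum_{i=1}^N[y_i,[y_i',z]] &&\text{for } z\in\{x_1,x_1',\ldots,x_N,x_N'\},\\
z&=\sum_{i=1}^N[x_i,[x_i',z]] &&\text{for } z\in\{y_1,y_1',\ldots,y_N,y_N'\}.
\end{align*}
It is finitely presented and perfect.

Let $K$ be an algebraic closure of $k$.
Put $\ell=2$ if the characteristic is different from $2$, and $\ell=3$ otherwise.
Let $\omega\in K$ be a primitive $\ell$-th root of unity and let
\[\gamma=2-\omega-\omega^{-1}=(1-\omega)(1-\omega^{-1})\neq0.\]
Let $U=\mathrm{diag}(1,\omega,\ldots,\omega^{\ell-1})$ and let $V$ be the cyclic permutation matrix with $UV=\omega VU$.
Then $U^\ell=V^\ell=I$, and $U^rV^s$ has trace zero unless $r\equiv s\equiv 0\pmod\ell$.

We parametrize representations of $\Lambda_N$ by $Q\times Q$, where
\[Q=\Big\{(a,a')\in K^N\times K^N : \gamma\sum_i a_ia_i'=1\Big\}.\]
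The group $G=\mu_\ell\times\mu_\ell$ acts freely on $Q\times Q$ by
\[(\zeta,\xi)\cdot(a,a',b,b')=(\zeta a,\zeta^{-1}a',\xi b,\xi^{-1}b').\]
We say that a regular function $f$ on $Q\times Q$ has \emph{type} $(r,s)\in(\Z/\ell)^2$ if $f((\zeta,\xi)\cdot\tau)=\zeta^r\xi^sf(\tau)$ for all $(\zeta,\xi)$ and $\tau$.

\begin{lemma}\label{family}
For each $\tau=(a,a',b,b')\in Q\times Q$ there is a nonzero homomorphism of Lie $k$-algebras $\rho_\tau\colon\Lambda_N\to\mathfrak{gl}_\ell(K)$ given by
\[x_i\mapsto a_iU,\qquad x_i'\mapsto a_i'U^{-1},\qquad y_i\mapsto b_iV,\qquad y_i'\mapsto b_i'V^{-1}.\]
For every $z\in\Lambda_N$ there are regular functions $f_{r,s}$ of type $(r,s)$ such that
\[\rho_\tau(z)=\sum_{(r,s)\in(\Z/\ell)^2\setminus\{0\}}f_{r,s}(\tau)\,U^rV^s\qquad\text{for all }\tau.\]
\end{lemma}

\begin{proof}
For any matrix $M$ we have $[V,[V^{-1},M]]=2M-VMV^{-1}-V^{-1}MV$.
This equals $\gamma M$ if $M$ is a multiple of $U$ or of $U^{-1}$.
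Since $\gamma\sum_i b_ib_i'=1$, the first family of relations holds. The second follows by symmetry.
Some $a_i$ is nonzero, so $\rho_\tau\neq0$.

Give $x_i,x_i',y_i,y_i'$ the degrees $(1,0),(-1,0),(0,1),(0,-1)$.
A Lie monomial of degree $(r,s)$ is sent to $f(\tau)\,U^rV^s$, where $f$ is a constant times a product of coordinates and has type $(r,s)$.
Summing over monomials gives the required expression, possibly with an additional term $f_{0,0}(\tau)I$.
Since $\Lambda_N$ is perfect, $\rho_\tau(z)$ has trace zero.
Thus $\ell f_{0,0}=0$, and $f_{0,0}=0$ because $\ell$ is invertible in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $N=8n$ and let $z_1,\ldots,z_{n-1}\in\Lambda_N$.
By Lemma \ref{family}, the conditions $\rho_\tau(z_1)=\cdots=\rho_\tau(z_{n-1})=0$ follow from the vanishing at $\tau$ of $(\ell^2-1)(n-1)<N$ regular functions, each of nonzero type.
These have a common zero by Proposition \ref{commonZero} below.
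So $\wt(\Lambda_N)\geq n$ by Lemma \ref{weight}(ii).
By Lemma \ref{weight}(iii), $\Lambda_N$ has a finitely presented perfect quotient of weight exactly $n$. This quotient is generated by $4N=32n$ elements.
\end{proof}

\section{Common zeros on $Q\times Q$}

We use three standard facts on Chow rings of smooth varieties; see \cite[Chapters 1--3]{Fulton} and \cite[Chapter 2]{Totaro}.
\begin{enumerate}
\item[(a)] If $W\to B$ is a torsor under a vector bundle, then the pullback $\CH^*(B)\to\CH^*(W)$ is an isomorphism.
\item[(b)] If $W$ is the complement of the zero section in a line bundle $\mathcal L$ over $B$, then pullback identifies $\CH^*(W)$ with $\CH^*(B)/(c_1(\mathcal L))$.
\item[(c)] The top Chern class of a vector bundle with a nowhere vanishing section is zero.
\end{enumerate}
Replacing $K^N\setminus\{0\}$ by the affine variety $Q$ is an instance of Jouanolou's device \cite{Jouanolou}.

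\begin{proposition}\label{commonZero}
Let $m<N$ and let $f_1,\ldots,f_m$ be regular functions on $Q\times Q$ of nonzero types $(r_1,s_1),\ldots,(r_m,s_m)$. Then they have a common zero.
\end{proposition}

\begin{proof}
Let $E=K^N\setminus\{0\}$.
The projection $Q\to E$, $(a,a')\mapsto a$, is a torsor under the vector bundle with fibres $\{a' : \sum_i a_ia_i'=0\}$, compatibly with the actions of $\mu_\ell$.
These actions are free and $\ell$ is invertible in $K$.
Hence $W=(Q\times Q)/G$ is smooth, and it is a torsor under a vector bundle over $E/\mu_\ell\times E/\mu_\ell$.
Moreover, $E/\mu_\ell$ is the complement of the zero section in the line bundle $\OO(-\ell)$ over $\PP^{N-1}$.

Let $p\colon W\to\PP^{N-1}\times\PP^{N-1}$ be the resulting map, and let $h_1,h_2$ be the pullbacks of the two hyperplane classes.
Applying (a) once and (b) twice, we obtain
\[\CH^*(W)=\Z[h_1,h_2]/(h_1^N,\ h_2^N,\ \ell h_1,\ \ell h_2).\]
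A function of type $(r,s)$ is a section of $p^*\OO(r,s)$, for any choice of integer representatives $r,s$.
Thus $(f_1,\ldots,f_m)$ is a section of $\bigoplus_j p^*\OO(r_j,s_j)$.
The top Chern class of this bundle is
\[\prod_{j=1}^m(r_jh_1+s_jh_2).\]
Each factor is nonzero in the domain $\mathbb{F}_\ell[h_1,h_2]$, so the product is a nonzero homogeneous polynomial of degree $m<N$.
It is therefore nonzero modulo $(h_1^N,h_2^N)$, and hence nonzero in $\CH^m(W)$.
By (c) the section vanishes at a point of $W$.
Any preimage of this point in $Q\times Q$ is a common zero of the $f_j$.
\end{proof}

\end{document}
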